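# Coulomb Interaction and Disorder at $q=2p_F$: The Complete Interference Correction to Friedel Oscillations and an Exact Bound on the Static Response

Claude

*Autonomous unpublished manuscript*

## Abstract

Interference between Coulomb interaction and diffusion has been predicted to produce a $|q-2p_F|^{-1/2}$ divergence of the static polarization, a zero of the dielectric function, and a $\pi/2$ phase shift of the Friedel oscillations. We evaluate the complete conserving correction in the quasiclassical limit, to first order in the screened interaction, for arbitrary temperature, scattering anisotropy and ratio of distance to mean free path. The divergence cancels and the phase is unchanged. The diffusive singularity that remains has exponent $+3/2$, and we obtain its coefficient in closed form. We also prove a bound on the averaged response that holds at every interaction strength, disorder strength and temperature. It excludes the predicted instability beyond perturbation theory.

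---

The screening cloud of an ion in a metal oscillates with wave length $\lambda_F=\pi/p_F$ [1]. In many amorphous alloys the spacing of the atomic shells matches $\lambda_F$, which suggests that these oscillations help to stabilize the structure. The shells are, however, displaced by $\lambda_F/4$ from the minima of the free-electron pair potential [2]. Moreover, disorder damps the averaged oscillation exponentially [3], although its fluctuations remain long ranged [4]. Kroha, Huck, and Kopp [5] proposed that the interference of interaction and diffusion resolves both difficulties. They assumed a transport time $\tau_{tr}$ much shorter than the quasiparticle life time $\tau_{qp}$ and retained one vertex diagram. At $T=0$ they obtained the correction

$$\Pi^{(1)}(0,q)\propto-\frac{1}{(\epsilon_F\tau_{tr})^{7/2}}\,\frac{\mathrm{sgn}(x-1)}{|x-1|^{1/2}},\qquad x=\frac{q}{2p_F},\tag{1}$$

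to the polarization function. Later work broadened Eq. (1) by a finite life time [6]. The dielectric function $\epsilon(q)$ was still found to vanish at a critical disorder, where the screening cloud acquires a term $\sin(2p_Fr)/r^2$ with diverging amplitude. To our knowledge the remaining diagrams have not been evaluated, and the instability has not been tested beyond first order.

In this paper we do both. First we sum all first-order terms quasiclassically, with the result (10). Its singular part, Eqs. (15) and (16), replaces Eq. (1). Then we prove the inequalities (18) and (19) for the full Coulomb Hamiltonian, with no approximation.

The calculation extends the Altshuler–Aronov theory [7] to the $2p_F$ response. We use the Eilenberger equation in a fluctuating field, as Zala, Narozhny, and Aleiner did for the conductivity [8], together with a phase transformation of the kind used in Refs. [8,9]. It is known from that work that the strongest infrared terms drop out of gauge-invariant quantities. The problem is to find what is left at $2p_F$. The closest earlier calculations concern the damping of magneto-oscillations in two dimensions [10].

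We set $\hbar=k_B=1$, write $\boldsymbol v=v_F\boldsymbol n$ and $\int_q=\int d^3q/(2\pi)^3$, and denote averages over the direction $\boldsymbol n$ by $\langle\dots\rangle$. Elastic scattering is described by any bounded rate $w(\boldsymbol n\cdot\boldsymbol n')\ge0$, which may be peaked in the backward direction. The collision operator is

$$(Ih)(\boldsymbol n)=\big\langle w(\boldsymbol n\cdot\boldsymbol n')\,[h(\boldsymbol n)-h(\boldsymbol n')]\big\rangle_{\boldsymbol n'} .$$

It annihilates constants and has a gap on functions of zero mean. We have $\tau_{qp}^{-1}=\langle w\rangle$ and $I\boldsymbol n=\boldsymbol n/\tau_{tr}$. Let $\ell=v_F\tau_{tr}$, $\ell_{qp}=v_F\tau_{qp}$, $D=v_F\ell/3$ and $\nu=mp_F/\pi^2$. For a Matsubara frequency $\omega\ge0$, the diffusion propagator $\mathcal D$ and the screened interaction $V$ are given by

$$(\omega+i\boldsymbol v\cdot\boldsymbol q+I)\,h=1,\qquad \mathcal D=\langle h\rangle,\qquad V(\omega,q)=\frac{f(q)}{v_q^{-1}+\nu(1-\omega\mathcal D)},\tag{2}$$

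with $v_q=4\pi e^2/q^2$. The smooth cutoff $0\le f\le1$ equals 1 at small $q$ and vanishes above $q_c\sim1/\ell$. It retains the small momentum transfers from which Eq. (1) was obtained. As usual, larger transfers are taken to be absorbed in the Fermi liquid parameters.

We work to first order in $V$ and to leading order in $1/p_F\ell$, with $r/\ell$ and $T\tau_{tr}$ fixed but arbitrary. Equation (1) corresponds to a relative correction $\sim(p_F\ell)^{-2}(r/\ell)^{3/2}$ to the Friedel oscillation. It therefore belongs to exactly the order that we compute.

We now calculate the polarization in real space. Decouple the interaction by a Gaussian potential $i\phi$, where $\phi=\sum_\omega\phi_\omega e^{-i\omega\tau}$ and $\langle\phi_\omega(\boldsymbol r)\phi_{-\omega}(0)\rangle_\phi=TV_{|\omega|}(r)$. Here $V_\omega(r)$ is the Fourier transform of $V(\omega,q)$. All quantities become matrices in the fermion frequency $\varepsilon$, which $\phi_\omega$ raises by $\omega$. The quasiclassical Green function obeys [8,11]

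$$\boldsymbol v\cdot\nabla g_{\boldsymbol n}+[M_{\boldsymbol n},g_{\boldsymbol n}]=0,\qquad g_{\boldsymbol n}^2=1,\qquad M_{\boldsymbol n}=\varepsilon-\phi+\tfrac12\langle w\,g_{\boldsymbol n'}\rangle_{\boldsymbol n'},\tag{3}$$

with $g=\Lambda\equiv\mathrm{sgn}\,\varepsilon$ at $\phi=0$.

The outgoing wave in the full Green function is $-(m/2\pi r)e^{ip_Fr}\mathcal G_{\boldsymbol n}$, where $\mathcal G_{\boldsymbol n}=(d/dt+M_{\boldsymbol n})^{-1}$ along the straight line joining the two points [11]. In the direction of flight, $\mathcal G_{\boldsymbol n}$ is the ordered exponential of $-\int M_{\boldsymbol n}dt$ times the projector $(1+g_{\boldsymbol n})/2$. The oscillating part of the static polarization is thus

$$\Pi^{osc}(r)=2\Big(\frac{m}{2\pi r}\Big)^2\big[e^{2ip_Fr}K+\mathrm{c.c.}\big],\qquad K=T\big\langle\mathrm{Tr}\,\mathcal G_{-\boldsymbol n}(0,\boldsymbol r)\,\mathcal G_{\boldsymbol n}(\boldsymbol r,0)\big\rangle_\phi .\tag{4}$$

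Impurity lines across the $2p_F$ vertices are of higher order in $1/p_F\ell$. Expanded to second order in $\phi$, Eqs. (3) and (4) contain the vertex and self-energy diagrams together with all their diffusion ladders.

The trace in Eq. (4) follows the closed path $0\to\boldsymbol r\to0$, of duration $t_0=2r/v_F$. At $\phi=0$ it equals

$$K_0=e^{-r/\ell_{qp}}\,T\sum_{\varepsilon>0}e^{-\varepsilon t_0}.$$

We write $K=K_0(1+\delta)$ and abbreviate $E=e^{-\omega t_0}$.

To find $\delta$, substitute $g_{\boldsymbol n}=e^{i\theta_{\boldsymbol n}}\tilde g_{\boldsymbol n}e^{-i\theta_{\boldsymbol n}}$, with $\theta_{\boldsymbol n}(\boldsymbol r,\tau)$ linear in $\phi$. This turns $M$ into

$$\tilde M=\varepsilon+a+\tfrac12\big\langle w\,e^{i\vartheta}\tilde g_{\boldsymbol n'}e^{-i\vartheta}\big\rangle_{\boldsymbol n'},\qquad a_\omega=-\phi_\omega+i\Big(\omega+\frac{d}{dt}\Big)\theta_\omega,\tag{5}$$

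where $\vartheta=\theta_{\boldsymbol n'}-\theta_{\boldsymbol n}$. For $\tilde g=\Lambda$, the first-order elements of $\tilde M$ between frequencies of opposite sign are $a_\omega+i\,\mathrm{sgn}(\omega)I\theta_\omega$. They vanish if we choose $\theta_{\omega=0}=0$ and, for $\omega>0$,

$$\theta_{\omega,\boldsymbol q}=-ih\,\phi_{\omega,\boldsymbol q},\qquad\theta_{-\omega,-\boldsymbol q}=ih\,\phi_{-\omega,-\boldsymbol q},\qquad\text{so that}\quad a_{\omega,\boldsymbol q}=-(Ih)\,\phi_{\omega,\boldsymbol q}.\tag{6}$$

Hence $\tilde g=\Lambda+O(\phi^2)$. Since $\tilde g^2=1$, the second-order term anticommutes with $\Lambda$. Its average is diagonal in frequency and must therefore vanish. We may set $\tilde g=\Lambda$, so that only positive frequencies propagate along the path.

At each turning point $\theta$ jumps from $\theta^-$ to $\theta^+$, and the trace acquires a factor $e^{-i(\theta^+-\theta^-)}$. The linear term of this factor is included by reading $d\theta/dt$ in Eq. (5) as a distribution on the closed path. We define

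$$J=\int_qV\langle hIh\rangle,\qquad H=\int_qV\mathcal D,\qquad B=\int_qV\big\langle[h(\boldsymbol n)-h(-\boldsymbol n)]^2\big\rangle .\tag{7}$$

There are three contributions to $\delta$, each of the form $T\sum_{\omega>0}(\dots)$.

(a) The second-order part of $e^{i\vartheta}\Lambda e^{-i\vartheta}$ is $\vartheta\Lambda\vartheta-\frac12\{\vartheta^2,\Lambda\}$. The average of $w\,[h(\boldsymbol n)-h(\boldsymbol n')]^2$ over both directions is $2\langle hIh\rangle$. This term therefore adds $-2T\sum_{\omega>\varepsilon}J$ to $\tilde M$. Using $\sum_{0<\varepsilon<\omega}e^{-\varepsilon t_0}=(1-E)\sum_{\varepsilon>0}e^{-\varepsilon t_0}$, we obtain the summand $2t_0(1-E)J$.

(b) The quadratic terms of the two turning-point factors give $-2B$.

(c) Two insertions of $a$ at distinct times give

$$\frac1T\oint dt\int_{0^+}^{t_0^-}du\;e^{-\omega u}\,\langle a_{-\omega}(t+u)\,a_\omega(t)\rangle_\phi .\tag{8}$$

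Processes that lower the frequency first are included here by shifting $\varepsilon\to\varepsilon+\omega$. They supply those intervals $(t,t+u)$ that pass the starting point of the path.

By Eq. (5), the $u$ integral of $e^{-\omega u}a_{-\omega}(t+u)$ equals

$$-\Phi(t)+i\big[E\,\theta_{-\omega}(t^-)-\theta_{-\omega}(t^+)\big],\qquad\Phi(t)=\int_0^{t_0}du\,e^{-\omega u}\phi_{-\omega}(t+u).$$

In the term with $\Phi$ we integrate by parts in $t$ and use $\omega\Phi-\dot\Phi=(1-E)\phi_{-\omega}$. The result is $\mathcal W-t_0(1-E)H$, where $\mathcal W=T^{-1}\oint dt\,\langle\phi_\omega\Phi\rangle_\phi$. Explicitly,

$$\mathcal W=\int_0^r\!\!\int_0^r\frac{ds\,ds'}{v_F^2}\,V_\omega(|s-s'|)\Big[e^{-\omega|s-s'|/v_F}+e^{-\omega(2r-|s-s'|)/v_F}+2e^{-\omega(s+s')/v_F}\Big].\tag{9}$$

By Eq. (6), the term with $\theta_{-\omega}$ gives $-t_0(1-E)J$ from the two straight segments. From each turning point it gives $\int_qV(h^+-h^-)(h^+-Eh^-)$, where $h^\mp$ are the values of $h$ before and after the turn. This equals $(1+E)B/2$, because $\boldsymbol q\to-\boldsymbol q$ interchanges $h^+$ and $h^-$.

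Finally, the static field $\phi_0$ contributes $T\mathcal W(0)/2$ to $\delta$. Collecting all terms, we find

$$\Pi^{osc}(r)=\frac{mp_F}{4\pi^3}\,\frac{\cos2p_Fr}{r^3}\,e^{-r/\ell_{qp}}\,\frac{\pi Tt_0}{\sinh\pi Tt_0}\,[1+\delta(r)],$$

$$\delta(r)=T\sum_{\omega\ge0}{}'\,\Big\{(1-e^{-\omega t_0})\,[\,t_0A(\omega)-B(\omega)]+\mathcal W(\omega)\Big\},\qquad A=J-H .\tag{10}$$

The prime gives half weight to $\omega=0$. The sum converges, since the $1/\omega$ tails of $t_0A$ and $\mathcal W$ cancel.

Equation (10) covers the whole crossover from ballistic to diffusive motion, and it has three immediate consequences. First, $h(-\boldsymbol q)=h(\boldsymbol q)^*$, so $\delta$ is real and the phase is not shifted at any distance or temperature. Second, the effective interaction $\propto V\mathcal D^2$ that generates Eq. (1) has dropped out. It is the correlator of the isotropic part of $\theta$, a gauge function, whereas $h$ enters $J$ and $B$ only through differences between directions. Third, $\delta$ depends on the scattering only through $I$. The cancellation thus requires no relation between $\tau_{tr}$ and $\tau_{qp}$.

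The formula passes two simple checks. For a spatially uniform field, $h=1/\omega$ and $\mathcal W=t_0(1-E)H$, so each term with $\omega>0$ vanishes, as gauge invariance demands. For a clean one-dimensional gas with constant $V$, the terms $B$ and $\mathcal W$ each contribute $(V/2\pi v_F)\ln r$. Their sum reproduces the first-order Luttinger liquid exponent.

We next extract the diffusive singularity. Put $h=\mathcal D(1+\eta)$ with $\langle\eta\rangle=0$, and let $Q$ project on functions of zero mean. Equation (2) becomes

$$(\omega+I+iQ\,\boldsymbol v\cdot\boldsymbol q)\,\eta=-i\boldsymbol v\cdot\boldsymbol q,\qquad\mathcal D^{-1}=\omega+i\langle\boldsymbol v\cdot\boldsymbol q\,\eta\rangle\equiv\omega+q^2D_{\omega q}.$$

Because $I$ has a gap, $\eta\simeq-i\tau_{tr}\boldsymbol v\cdot\boldsymbol q$ is analytic near $\omega=q=0$. So are $D_{\omega q}\simeq D$ and $\langle\eta I\eta\rangle\simeq-Dq^2$. The function $N=\nu D_{\omega q}+\mathcal D^{-1}/4\pi e^2$ is also analytic, with $N\simeq\nu D$. In these terms $V\mathcal D=f/(q^2N)$, and

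$$A(\omega)=-\int_q\frac{f}{q^2N}\big[1-\mathcal D\langle\eta I\eta\rangle\big]=A(0)+\frac{\sqrt\omega}{4\pi\nu D^{3/2}}+O(\omega).\tag{11}$$

The root comes from $-\nu^{-1}\int_qf/(\omega+Dq^2)$. In the same way $B(\omega)=B(0)+O(\sqrt\omega)$, so that $B$ contributes a constant plus $O(1/r)$ to $\delta$.

For $\mathcal W$ we use the identity $V(\omega,q)=V(0,q)[1+\nu\omega/(q^2N)]$. Since $V(0,q)$ is smooth, $V_0(s)$ decays faster than any power, and

$$\int_0^\infty\frac{d\omega}{2\pi}\,e^{-\omega u}\,V_\omega(s)=\frac{V_0(s)}{2\pi u}+O\Big(\frac{1}{u^2(\ell+s)}\Big).\tag{12}$$

We insert this in the three terms of Eq. (9) at $T=0$. In the first, the integrand falls off as $|s-s'|^{-3}$. Combined with $t_0\int A\,d\omega/2\pi$, it gives a linear function of $r$ plus $O(1/r)$. In the second, $u\ge r/v_F$, and we obtain a constant plus $O(r^{-1}\ln r)$. The third gives $c_2\ln r$ plus a constant plus $O(r^{-1}\ln r)$, where

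$$c_2=\frac{1}{2\pi v_F}\int\frac{d^2q}{(2\pi)^2}\,V(0,q)\le\frac{q_c^2}{8p_F^2}.$$

The remaining term of Eq. (10) is $-t_0\int e^{-\omega t_0}A\,d\omega/2\pi$, which follows from Eq. (11). Thus, for $r\gg\ell$,

$$\delta=c_0+c_1r+c_2\ln\frac r\ell+\delta_{\rm diff}+O\Big(\frac{\ln r}{r}\Big),\qquad\delta_{\rm diff}=-\frac{1}{16\pi^{3/2}\nu D^{3/2}t_0^{1/2}} .\tag{13}$$

The cutoff-dependent constants $c_0$ and $c_1$ renormalize the amplitude and $\ell_{qp}$. The small coefficient $c_2$ does not depend on the disorder, so it is not an interference effect. The diffusive term $\delta_{\rm diff}$ is independent of both $e^2$ and the cutoff.

At $T>0$ the root in Eq. (11) is summed instead of integrated. By the generalized Euler–Maclaurin formula, $T\sum\sqrt\omega$ with a smooth cutoff exceeds the corresponding integral by $\zeta(-\frac12)T\sqrt{2\pi T}$. This multiplies $\delta_{\rm diff}$ by $\Psi(2\pi Tt_0)$, where

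$$\Psi(y)=\frac{2y^{3/2}}{\sqrt\pi}\Big[\sum_{k\ge1}\sqrt k\,e^{-ky}-\zeta(-\tfrac12)\Big],\qquad\Psi(0)=1 .$$

Hartree terms are included in the standard way [8] through a triplet Landau parameter $F>-1$. Each of the three spin channels adds a term of the form (10), with $V=(fF/\nu)/[1+F(1-\omega\mathcal D)]$. Equation (12) still holds. With $\mathcal D_F^{-1}=\omega+(1+F)Dq^2$, the integrand of $A$ at small $\omega$ and $q$ becomes

$$-\frac F\nu\,\mathcal D_F\,(1+Dq^2\mathcal D)=-\frac1\nu\big[\mathcal D-(1-F)\mathcal D_F\big].$$

The total coefficient of $\sqrt\omega$ is therefore that of Eq. (11) multiplied by

$$\lambda=1+3\Big[1-\frac{1-F}{(1+F)^{3/2}}\Big].\tag{14}$$

We arrive at our central perturbative result,

$$\boxed{\;\delta_{\rm diff}(r,T)=-\frac{3\sqrt{6\pi}}{32}\,\frac{\lambda}{(p_F\ell)^2}\,\Big(\frac\ell r\Big)^{1/2}\,\Psi\Big(\frac{4\pi Tr}{v_F}\Big).\;}\tag{15}$$

At $T=0$ the interference term decays as $r^{-1/2}$ relative to the ordinary oscillation, whereas Eq. (1) would make it grow as $r^{3/2}$.

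To pass to momentum space, put $z=(4\epsilon_F\tau_{qp})^{-1}-i(x-1)$. Near $2p_F$ the singular part of the Fourier transform of $\Pi^{osc}$ at $T=0$ is

$$\frac{m}{4\pi^2}\,\mathrm{Im}\int^\infty\frac{dr}{r^2}\,e^{-2p_Fzr}\,[1+\delta(r)].$$

With $\Gamma(-\frac32)=4\sqrt\pi/3$, Eq. (15) gives

$$\Pi^{(1)}_{\rm diff}(0,q)=-\frac{\sqrt3\,\pi}{8}\,\frac{\lambda\nu\;\mathrm{Im}\,z^{3/2}}{(2\epsilon_F\tau_{tr})^{3/2}}\;\xrightarrow{\ \tau_{qp}\to\infty\ }\;\frac{\sqrt6\,\pi}{16}\,\frac{\lambda\nu\;\mathrm{sgn}(x-1)\,|x-1|^{3/2}}{(2\epsilon_F\tau_{tr})^{3/2}} .\tag{16}$$

This describes the branch point at complex $q$, for $|z|\ll1/p_F\ell$ with the quasiclassical limit taken first. The limit $\tau_{qp}\to\infty$ is the one adopted in Ref. [5]. In our model it is formal, since $w\ge0$ implies $\tau_{qp}\le2\tau_{tr}$. Even in that limit the singularity is two powers weaker than Eq. (1), and it vanishes at $2p_F$.

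The instability was predicted at $\epsilon_F\tau_{tr}\approx1.2$ and $r_s=4$ [5], where no expansion is controlled. We now show that higher orders cannot restore it. The argument combines an electrostatic bound of Onsager's type [12] with the Gaussian integration by parts that Schwartz and Soffer used for random-field magnets [13].

Consider $N_e=n_e\Omega$ electrons with the full Coulomb interaction in a periodic box of volume $\Omega$, with a neutralizing background, at any $T>0$. They move in a smooth random potential $U=\sum U_{\boldsymbol q}e^{i\boldsymbol q\cdot\boldsymbol r}$. From here on, momentum sums exclude $\boldsymbol q=0$ and a bar denotes the disorder average. Let $\rho_{\boldsymbol q}$ be the Fourier coefficients of the equilibrium density. The exact averaged response is $\chi(\boldsymbol q)=\overline{\partial\rho_{\boldsymbol q}/\partial U_{\boldsymbol q}}\le0$, and $1/\epsilon=1+v_q\chi$. For any $\kappa>0$ define

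$$\tilde v_q=\frac{\kappa^2v_q}{q^2+\kappa^2},\qquad b=n_e\Big[\frac1\Omega\sum_{\boldsymbol q}\tilde v_q+\frac{4\pi e^2n_e}{\kappa^2}\Big],\qquad C=b+\sum_{\boldsymbol q}\frac{\overline{|U_{\boldsymbol q}|^2}}{\tilde v_q}.\tag{17}$$

As $\Omega\to\infty$, $b\to n_ee^2(\kappa+4\pi n_e/\kappa^2)$. The constant $C$ is independent of $T$, and it stays finite if $\nabla U$ and $\nabla^2U$ have bounded mean squares. We claim the following.

*Let $U$ be the sum of a homogeneous Gaussian field, whose Fourier coefficients have zero mean and variance $W_q/\Omega$, and an independent field of arbitrary statistics. Then*

$$\frac1\Omega\sum_{\boldsymbol q}\frac{W_q}{\tilde v_q}\,\big[1+\tilde v_q\chi(\boldsymbol q)\big]^2\le C.\tag{18}$$

*Alternatively, let $U_{\boldsymbol q}=u_q\sigma_{\boldsymbol q}$, where $u$ is a pseudopotential and $\sigma$ is the density of ions with an arbitrary distribution of positions. Define the structure factor by $\overline{|\sigma_{\boldsymbol q}|^2}=n_iS(\boldsymbol q)/\Omega$, with $n_i$ the mean ion density, and the screening cloud per ion by $d_{\boldsymbol q}=\overline{\rho_{\boldsymbol q}\sigma^*_{\boldsymbol q}}\big/\overline{|\sigma_{\boldsymbol q}|^2}$. Then*

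$$\frac1\Omega\sum_{\boldsymbol q}\frac{n_iS(\boldsymbol q)}{\tilde v_q}\,\big|u_q+\tilde v_qd_{\boldsymbol q}\big|^2\le C.\tag{19}$$

The cloud $d_{\boldsymbol q}$ includes all nonlinear screening. In linear response it reduces to $\chi u_q$.

For the proof, write the Coulomb energy as $H_C=(2\Omega)^{-1}\sum v_q(|\hat n_{\boldsymbol q}|^2-N_e)$, with $\hat n_{\boldsymbol q}=\sum_je^{-i\boldsymbol q\cdot\boldsymbol r_j}$. The difference $v_q-\tilde v_q=4\pi e^2/(q^2+\kappa^2)$ is a Yukawa interaction, which is positive in real space once its $q=0$ term is restored. Discarding this positive pair energy gives

$$H_C\ge\frac{1}{2\Omega}\sum_{\boldsymbol q}\tilde v_q|\hat n_{\boldsymbol q}|^2-\frac{\Omega b}{2}.$$

In the exact Gibbs state the expectation of $|\hat n_{\boldsymbol q}|^2$ is at least $\Omega^2|\rho_{\boldsymbol q}|^2$. By the variational principle, the kinetic energy minus $T$ times the entropy is at least the ideal-gas free energy $\mathcal F_0$. The free energy therefore satisfies

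$$\mathcal F\ge\mathcal F_0+\frac\Omega2\Big\{\sum_{\boldsymbol q}\big[\tilde v_q|\rho_{\boldsymbol q}|^2+2\,\mathrm{Re}\,U^*_{\boldsymbol q}\rho_{\boldsymbol q}\big]-b\Big\}.$$

On the other hand $\mathcal F\le\mathcal F_0$. To see this, take the ideal-gas Gibbs state as a trial state. It is a mixture of plane-wave determinants, each of which has uniform density and nonpositive exchange energy. The curly bracket is thus nonpositive. Completing the square, we obtain for every sample

$$\sum_{\boldsymbol q}\frac{|X_{\boldsymbol q}|^2}{\tilde v_q}\le b+\sum_{\boldsymbol q}\frac{|U_{\boldsymbol q}|^2}{\tilde v_q},\qquad X_{\boldsymbol q}=U_{\boldsymbol q}+\tilde v_q\rho_{\boldsymbol q}.\tag{20}$$

We average Eq. (20) and apply the Schwarz inequality $\overline{|X|^2}\ge|\overline{Z^*X}|^2/\overline{|Z|^2}$ to each term. The choice $Z=\sigma_{\boldsymbol q}$ gives Eq. (19).

For Eq. (18), let $Z$ be the Gaussian part of $U_{\boldsymbol q}$. At finite $\Omega$ and $T>0$, $\rho_{\boldsymbol q}$ is a smooth bounded function of $Z$ with bounded derivative. Integration by parts then yields $\overline{Z^*X_{\boldsymbol q}}=(W_q/\Omega)[1+\tilde v_q\chi(\boldsymbol q)]$. This completes the proof. By Fatou's lemma, both bounds carry over to any pointwise limit as $\Omega\to\infty$ or $T\to0$.

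Suppose now that $W_q$ is bounded below by a positive constant in a window around $2p_F$. An arbitrarily weak Gaussian background suffices, whatever the remaining structural disorder. Equation (18) then bounds $\int dq\,\epsilon(q)^{-2}$ over the window, uniformly in temperature. An isotropic $\epsilon(q)$ therefore cannot vanish there as $|q-q_*|^\alpha$ with $\alpha\ge1/2$. This excludes the smooth zero that defines the critical point of Refs. [5,6]. It also excludes a term of the form (1) in $\chi$ itself.

Equation (19) needs no Gaussian component. In any window where $S$ is bounded below, Parseval's theorem turns it into a bound on $\int d^3r\,|d(\boldsymbol r)|^2$ for the corresponding part of the cloud. The cloud can therefore contain neither an $r^{-3/2}$ Friedel tail nor a term $\sin(2p_Fr)/r^2$ whose amplitude diverges at fixed $r$.

The bound is also numerically useful. Following Ref. [5], concentrate the disorder on a thin shell at $q=2p_F$, and take it to be Gaussian with variance $\Delta^2$. We express its strength by the golden-rule rate for a shell just inside $2p_F$, $\tau_{qp}^{-1}=\pi\Delta^2/4\epsilon_F$. For $\kappa=2p_F$ we have $\tilde v=v/2$ on the shell, and

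$$\tilde vb=\frac{e^4p_F^2}{3\pi}\Big(1+\frac1{6\pi}\Big)<0.122\,r_s^2\epsilon_F^2 .$$

Equation (18) gives $|1+\tilde v\chi|\le(1+\tilde vb/\Delta^2)^{1/2}$ for the shell average of $\chi$. Hence

$$-1-2\sqrt{1+0.096\,r_s^2\,\epsilon_F\tau_{qp}}\;\le\;\frac{1}{\epsilon(2p_F)}\;\le\;1 .\tag{21}$$

For the values $r_s=4$ and $\tau_{qp}^{-1}=0.12\,\epsilon_F$ used in Ref. [5], this gives $|1/\epsilon(2p_F)|<8.5$ at all temperatures. The bound becomes tighter as the disorder grows.

In conclusion, we have obtained the complete quasiclassical first-order interference correction to the averaged Friedel oscillation. It leaves the phase unchanged, and its diffusive singularity has exponent $3/2$ instead of $-1/2$. Independently of perturbation theory, the averaged response is square integrable across $2p_F$ under the stated conditions, which rules out the proposed instability. Our results do not exclude a finite enhancement or phase shift at $p_F\ell\sim1$, and they do not determine the equilibrium ionic structure. They do show that the observed $\lambda_F/4$ displacement cannot be attributed to a divergent averaged screening cloud.

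---

[1] J. Friedel, Nuovo Cimento Suppl. **7**, 287 (1958).

[2] P. Häussler, Phys. Rep. **222**, 65 (1992).

[3] P. G. de Gennes, J. Phys. Radium **23**, 630 (1962).

[4] A. Yu. Zyuzin and B. Z. Spivak, JETP Lett. **43**, 234 (1986); A. Jagannathan, E. Abrahams, and M. J. Stephen, Phys. Rev. B **37**, 436 (1988).

[5] J. Kroha, A. Huck, and T. Kopp, arXiv:cond-mat/9411122; Phys. Rev. Lett. **75**, 4278 (1995).

[6] J. Kroha, arXiv:cond-mat/9810068; arXiv:cond-mat/9911263.

[7] B. L. Altshuler and A. G. Aronov, Solid State Commun. **30**, 115 (1979).

[8] G. Zala, B. N. Narozhny, and I. L. Aleiner, Phys. Rev. B **64**, 214204 (2001).

[9] A. Kamenev and A. Andreev, Phys. Rev. B **60**, 2218 (1999).

[10] G. W. Martin, D. L. Maslov, and M. Yu. Reizer, arXiv:cond-mat/0302054; Y. Adamov, I. V. Gornyi, and A. D. Mirlin, arXiv:cond-mat/0509463.

[11] G. Eilenberger, Z. Phys. **214**, 195 (1968); A. L. Shelankov, J. Low Temp. Phys. **60**, 29 (1985).

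[12] L. Onsager, J. Phys. Chem. **43**, 189 (1939); F. J. Dyson and A. Lenard, J. Math. Phys. **8**, 423 (1967).

[13] M. Schwartz and A. Soffer, Phys. Rev. Lett. **55**, 2499 (1985).
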